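\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An exact isoperimetric inequality for conjugation-invariant sets in the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the Cayley graph of $S_n$ generated by all transpositions, and let $A_s$ be the set of permutations with at least $s$ fixed points. We prove that if $n$ exceeds an absolute constant, then for every $s$, the set $A_s$ has strictly smaller edge-boundary in $T_n$ than any other conjugation-invariant set of the same size. More generally, the edge-boundary of any conjugation-invariant set is bounded below by the linear interpolation of the edge-boundaries of the sets $A_s$, and this bound is stable. This proves a conjecture of Atzmon, Ellis and Kogan, in a stronger form, for all but finitely many $n$. We also show, for every $n$, that a conjugation-invariant set $A$ of measure $p\le 1/2$ has edge-boundary of size at least
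$$\frac12\cdot\frac{\log_2(1/p)}{\log_2\log_2(2/p)}\cdot n\cdot|A|.$$
The constant $1/2$ is best possible.
\end{abstract}

\section{Introduction}
The edge-isoperimetric problem for a graph asks how few edges can leave a set of vertices of a given size. A complete answer identifies the extremal sets, as the classical theorem of Harper and others does for the hypercube \cite{harper}. When the sets are required to be symmetric, one usually has to settle for the order of magnitude; the standard example is the bound for transitive-symmetric subsets of the hypercube that follows from the theorem of Kahn, Kalai and Linial \cite{kkl}. This paper concerns a problem with a symmetry constraint in which extremal sets can be found exactly.

The {\em transposition graph} $T_n$ has vertex-set $S_n$, with $\sigma$ adjacent to $\sigma\tau$ for every transposition $\tau$. For $A\subset S_n$, we write $\partial A$ for the set of edges with exactly one end in $A$. Ben Efraim conjectured that initial segments of the lexicographic order minimize $|\partial A|$ among all sets of a given size. Ellis, Filmus and Friedgut \cite{eff} confirmed this for sets of size $(n-t)!$, where $n$ is large depending on $t$. Atzmon, Ellis and Kogan \cite{aek} showed that the boundary is in general much larger if $A$ is {\em conjugation-invariant}, that is, a union of conjugacy classes.

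\begin{theorem}[Atzmon, Ellis, Kogan]\label{thm:aek}
There is an absolute constant $c>0$ such that every conjugation-invariant $A\subset S_n$ with $0<|A|=pn!\le n!/2$ satisfies
$$|\partial A|\ge c\cdot\frac{\log_2(1/p)}{\log_2\log_2(2/p)}\cdot n\cdot|A|.$$
\end{theorem}

They observed that the sets
$$A_s=\{\sigma\in S_n:\ \sigma\textrm{ has at least $s$ fixed points}\}\qquad(0\le s\le n+1)$$
show this to be the correct order of magnitude, and they proposed the following exact statement.

\begin{conjecture}[Atzmon, Ellis, Kogan]\label{conj:aek}
If $A\subset S_n$ is conjugation-invariant and $|A_s|\le|A|\le|A_{s-1}|$, then $|\partial A|\ge\min\{|\partial A_{s-1}|,|\partial A_s|\}$.
\end{conjecture}

We prove a stronger inequality for all sufficiently large $n$, with no restriction on $|A|$. Let $F_n:[0,n!]\to\mathbb{R}$ be the function that satisfies $F_n(|A_s|)=|\partial A_s|$ for $0\le s\le n+1$ and is linear between consecutive points $|A_s|$. Let $D_n=S_n\setminus A_1$ be the set of derangements, and put
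$$\dist(A)=\min\big\{|A\triangle E|:\ E\in\{A_0,A_1,\ldots,A_{n+1},D_n\}\big\}.$$

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $c_0>0$ with the following property. Let $n\ge n_0$, and let $A\subset S_n$ be conjugation-invariant, with $|A_{s+1}|<|A|\le|A_s|$. Then
$$|\partial A|\ge F_n(|A|)+c_0(n-s)\dist(A).$$
\end{theorem}

A linear function on an interval is at least the smaller of its end values, so Conjecture \ref{conj:aek} holds for all $n\ge n_0$. Moreover, since $|A_2|<|D_n|<|A_1|$ for large $n$, each $A_s$ is then the unique conjugation-invariant set of its size with minimum edge-boundary. The set $D_n$ cannot be omitted from the definition of $\dist(A)$, as $|\partial D_n|-F_n(|D_n|)\le|\partial A_1|-|\partial A_2|\le n!$.

The slopes of $F_n$ are computed in (\ref{eq:slopes}) below. They show that, in the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:simple}
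|\partial A|\ge(s-1)(n-s/2)|A|.
\end{equation}
If $|A|=pn!$, then $1/(3(s+2)!)\le p\le1/s!$, so $s\sim\log_2(1/p)/\log_2\log_2(2/p)$ as $p\to0$. Thus one may take $c=1-o(1)$ in Theorem \ref{thm:aek} when $p\to0$ and $\log(1/p)=o(n\log n)$. Our second result determines the best constant that is valid for all $n$ and all $p$.

\begin{theorem}\label{thm:half}
For every $n$, every conjugation-invariant $A\subset S_n$ with $0<|A|=pn!\le n!/2$ satisfies
$$|\partial A|\ge\frac12\cdot\frac{\log_2(1/p)}{\log_2\log_2(2/p)}\cdot n\cdot|A|.$$
\end{theorem}

For $A=\{\mathrm{Id}\}$, the two sides are equal when $n=2$, and their ratio tends to $1$ as $n\to\infty$. So the constant $1/2$ cannot be improved, even for large $n$.

Since \cite{aek}, a theory of hypercontractivity on $S_n$ has been developed by Filmus, Kindler, Lifshitz and Minzer \cite{fklm} and by Keevash and Lifshitz \cite{kl}. Lifshitz and Marmor \cite{lm} used it to bound the $L^q$-norms of characters, and hence the Fourier coefficients of class functions. Such estimates strengthen the spectral input of \cite{aek}, but they involve unspecified constants and do not identify extremal sets. We know of no earlier work on Conjecture \ref{conj:aek}.

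To prove Theorem \ref{thm:main}, we divide $S_n$ into levels according to the number of fixed points. Each level is a union of copies of a set of derangements. Characters are small on derangements, a phenomenon well known from the work of Larsen and Shalev \cite{ls}, and so sparse invariant subsets of a level expand strongly within that level. Together with an exact count of the edges between levels, this proves the theorem when $|A|/n!$ is below an absolute constant. For larger sets we pass to a limit in which the cycle counts are independent Poisson variables, and prove an isoperimetric inequality there, with its equality cases. In this step we use the functions $p-p^{1+\kappa}$, whose behaviour under products was found by Lata\l a and Oleszkiewicz \cite{lo}; Barthe and Huou \cite{bh} earlier applied the method of \cite{lo} to isoperimetry. Theorem \ref{thm:half} has a separate proof, which combines the spectral approach of \cite{aek} with an entropy inequality of Bristiel and Caputo \cite{bc}. As in \cite{lm}, we estimate Fourier coefficients through H\"older's inequality and moments of characters.

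\subsection*{Notation and background}
\subsubsection*{Notation}
We write $\N_0=\{0,1,2,\ldots\}$. The number of cycles of length $i$ in $\sigma$ is $C_i(\sigma)$. Expectations, inner products and norms of functions on $S_n$ refer to the uniform probability measure. We put $d_m=|D_m|$. We shall use the standard bounds $m!/3\le d_m\le m!/2$ for $m\ge2$, and $|A_s|\le n!/s!$.

\subsubsection*{Background}
Let $\chi_\alpha$ be the irreducible character of $S_n$ indexed by the partition $\alpha\vdash n$. These characters are an orthonormal basis of the class functions. We have $\chi_{(n)}=1$ and $\chi_{(n-1,1)}=C_1-1$. By the work of Diaconis and Shahshahani \cite{ds}, $\chi_\alpha$ is an eigenvector of the Laplacian of $T_n$, with eigenvalue
$$\mu_\alpha=\frac12\Big(n^2-\sum_i\alpha_i^2\Big)+\sum_i(i-1)\alpha_i.$$
Hence every class function $f$ satisfies
\begin{equation}\label{eq:spectral}
\sum_{\{\sigma,\pi\}\in E(T_n)}(f(\sigma)-f(\pi))^2=n!\sum_{\alpha\vdash n}\mu_\alpha\langle f,\chi_\alpha\rangle^2.
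\end{equation}
When $f=1_A$, the left-hand side is $|\partial A|$.

\begin{lemma}\label{lem:eigen}
If $d\ge0$ is real and $\alpha_1\le n-d$, then $\mu_\alpha\ge d\max\{n-d,n/2\}+d$.
\end{lemma}
\begin{proof}
We have $\sum_i(i-1)\alpha_i\ge n-\alpha_1\ge d$. Since $\sum_i\alpha_i^2\le n\alpha_1$, the first term of $\mu_\alpha$ is at least $n(n-\alpha_1)/2\ge nd/2$. If $\alpha_1\le n/2$, the same bound gives at least $n^2/4\ge d(n-d)$. If $\alpha_1>n/2$, then $\sum_i\alpha_i^2\le\alpha_1^2+(n-\alpha_1)^2$ shows that the first term is at least $\alpha_1(n-\alpha_1)\ge d(n-d)$.
\end{proof}

The next formula is obtained by expanding the Jacobi--Trudi determinant along its first row and applying Pieri's rule; see \cite[Chapter I]{macdonald}.

\begin{fact}\label{fact:char}
If $\alpha\vdash n$ and $\alpha_1=n-u$, then
$$\chi_\alpha(\sigma)=\sum_\beta(-1)^{u-|\beta|}\sum_{S:\ \sigma(S)=S,\ |S|=|\beta|}\chi_\beta(\sigma|_S),$$
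where $\beta$ runs over the partitions obtained from $(\alpha_2,\alpha_3,\ldots)$ by deleting at most one cell from each row, and $\chi_\emptyset=1$. In particular, $\chi_\alpha$ is a function of $C_1,\ldots,C_u$.
\end{fact}

Throughout, $X=(X_1,X_2,\ldots)$ is a sequence of independent Poisson variables with $\E X_i=1/i$. The following is classical; see \cite{at}.

\begin{fact}\label{fact:cycles}
For fixed $K$, the law of $(C_1,\ldots,C_K)$ converges in total variation to that of $(X_1,\ldots,X_K)$ as $n\to\infty$. For every $n$ we have $\E\prod_i\binom{C_i}{k_i}\le\prod_i(i^{k_i}k_i!)^{-1}$, and hence
$$\E\,x^{C_1+\cdots+C_K}\le\exp\big((x-1)(1+\tfrac12+\cdots+\tfrac1K)\big)\qquad(x\ge1).$$
\end{fact}

For Theorem \ref{thm:half} we also need the following. It is \cite[Theorem 1.9]{bc} for blocks of size two, applied to the function $1_A$.

\begin{theorem}[Bristiel, Caputo]\label{thm:bc}
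If $n\ge2$ and $A\subset S_n$ has $|A|=pn!>0$, then
$$|\partial A|\ge\binom n2\frac{\log(1/p)}{\log n!}\,|A|.$$
\end{theorem}

Finally, we describe the levels of $T_n$, for $n\ge3$. Let $V_j$ be the set of permutations with exactly $j$ fixed points. Call a neighbour of $\sigma$ {\em lower} or {\em upper} if it has fewer or more fixed points than $\sigma$. Let $\sigma\in V_j$ and $m=n-j$. The transpositions moving a fixed point of $\sigma$ give $jm$ lower neighbours in $V_{j-1}$ and $\binom j2$ in $V_{j-2}$, at least $j(n-1)/2$ in all. The transpositions of the form $(x\ \sigma(x))$ give $m-C_2(\sigma)$ upper neighbours. All other transpositions preserve the set of fixed points. Thus the induced graph $T_n[V_j]$ is a disjoint union of $\binom nj$ copies of $T_m[D_m]$.

The number of lower neighbours of $\sigma$ minus the number of upper neighbours is
\begin{equation}\label{eq:phi}
\phi(\sigma)=\binom n2-\binom{m+1}2+C_2(\sigma)=(j-1)(n-j/2)+C_2(\sigma).
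\end{equation}
Given $A\subset S_n$, let $H_j$ be the number of edges of $\partial A$ inside $V_j$. Let $W$ be the number of edges between levels whose lower end is in $A$ and whose upper end is not. In $\sum_{\sigma\in A}\phi(\sigma)$, these $W$ edges contribute $-1$ each, the other edges of $\partial A$ between levels contribute $+1$ each, and all remaining edges contribute $0$. Therefore
\begin{equation}\label{eq:identity}
|\partial A|=\sum_{\sigma\in A}\phi(\sigma)+\sum_jH_j+2W.
\end{equation}
In particular, $|\partial A_s|=\sum_{\sigma\in A_s}\phi(\sigma)$. For $j\ne n-1$ (the level $V_{n-1}$ is empty), the slope of $F_n$ on $[|A_{j+1}|,|A_j|]$ is therefore
\begin{equation}\label{eq:slopes}
\phi_j=(j-1)(n-j/2)+\gamma_{n-j},
\end{equation}
where $\gamma_m$ is the mean of $C_2$ on $D_m$. Here $\gamma_0=0$, and $\gamma_m=\binom m2d_{m-2}/d_m\in[0,1]$ for $m\ge2$. It follows that $\phi_j$ increases with $j$, and that $-n\le\phi_0<0\le\phi_1$. So $F_n$ is concave, its maximum is $|\partial A_1|$, and $F_n(k)\le n(n!-k)$. Also $F_n(k)\ge\phi_sk$ for $k\le|A_s|$, which explains (\ref{eq:simple}).

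\section{Proof of Theorem \ref{thm:main}}
We begin with sets of small measure. For $B\subset D_m$, let $\partial^\circ B$ be the edge-boundary of $B$ in $T_m[D_m]$. The following lemma is proved in Section \ref{sec:der}.

\begin{lemma}\label{lem:der}
There is an absolute constant $\epsilon\in(0,1)$ with the following property. Let $m\ge2$, and let $B\subset D_m$ be conjugation-invariant, with $|B|=ad_m$.
\begin{enumerate}
\item[(i)] We have $|\partial^\circ B|+\sum_{\sigma\in B}(C_2(\sigma)-\gamma_m)\ge\frac m4\,a(1-a)d_m$.
\item[(ii)] If $t\in\{0,1,\ldots,m\}$ and $a\le\min\{\epsilon,3/t!\}$, then
$$|\partial^\circ B|\ge\big(t(m-t/2)+7m\big)|B|.$$
\end{enumerate}
\end{lemma}

Put $s_0=\lceil2+80/\epsilon\rceil$.

\begin{proposition}\label{prop:small}
If $A\subset S_n$ is conjugation-invariant and $|A_{s+1}|<|A|\le|A_s|$, where $s\ge s_0$, then
$$|\partial A|\ge F_n(|A|)+\frac\epsilon8(n-s)\min\{|A\triangle A_s|,|A\triangle A_{s+1}|\}.$$
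\end{proposition}
\begin{proof}
If $s=n$ then $A=A_n$, and $s=n-1$ is impossible. So we may assume that $M:=n-s\ge2$. Put $Y=A_{s+1}\setminus A$, and for $j\le s$ put
$$a_j=\frac{|A\cap V_j|}{|V_j|},\qquad Q_j=H_j+\sum_{\sigma\in A\cap V_j}(\phi(\sigma)-\phi_s).$$
Since $F_n(|A|)=\phi_s|A|+\sum_{\sigma\in A_{s+1}}(\phi(\sigma)-\phi_s)$, the identity (\ref{eq:identity}) gives
\begin{equation}\label{eq:start}
|\partial A|-F_n(|A|)\ge\sum_{j\le s}Q_j+2W-\sum_{\sigma\in Y}(\phi(\sigma)-\phi_s).
\end{equation}

We first estimate $Q_j$. Write $t=s-j$ and $m=n-j=M+t$. By (\ref{eq:phi}), every $\sigma\in V_j$ satisfies
$$\phi_s-\phi(\sigma)\le\binom{m+1}2-\binom{m-t+1}2+1\le t(m-t/2)+2m.$$
The set $A$ meets every copy of $D_m$ in $V_j$ in the same conjugation-invariant set, of density $a_j$. If $j<s$, then
$$a_j\le\frac{|A_s|}{|V_j|}\le\frac{3j!}{s!}\le\min\Big\{\frac3s,\frac3{t!}\Big\},$$
and $3/s\le\epsilon$. Lemma \ref{lem:der}(ii) therefore yields
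\begin{equation}\label{eq:Qj}
Q_j\ge5M|A\cap V_j|
\end{equation}
for all $j<s$. It also yields (\ref{eq:Qj}) for $j=s$, provided $a_s\le\epsilon$.

Next we estimate the last sum in (\ref{eq:start}). If $\sigma\in Y$ has at most $s+2$ fixed points, then $\phi(\sigma)-\phi_s\le2M+C_2(\sigma)\le3M$. Otherwise, all lower neighbours of $\sigma$ lie in $A_{s+1}$, and $\phi(\sigma)-\phi_s$ is at most their number. The edge from $\sigma$ to such a neighbour is either counted by $W$, or has its lower end in $Y$. Each element of $A_s$ has at most $M$ upper neighbours, so there are at most $M|Y|$ edges of the second kind. The sum is thus at most $W+4M|Y|$, and we obtain
\begin{equation}\label{eq:middle}
|\partial A|-F_n(|A|)\ge5M|A\setminus A_s|+Q_s+W-4M|Y|.
\end{equation}

\medskip
Case (i): $a_s\le\epsilon$.

Since $|A|>|A_{s+1}|$, we have $|Y|<|A\setminus A_{s+1}|$. By (\ref{eq:Qj}) with $j=s$, the right-hand side of (\ref{eq:middle}) is at least
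$$5M|A\setminus A_{s+1}|-4M|Y|\ge M|A\setminus A_{s+1}|\ge\tfrac12M|A\triangle A_{s+1}|.$$

\medskip
Case (ii): $a_s>\epsilon$.

Let $Y'=V_s\setminus A$. Lemma \ref{lem:der}(i) gives $Q_s\ge\epsilon M|Y'|/4$. Every $\sigma\in Y$ has at least $sM/2$ lower neighbours in $A_s$: it has $(s+1)(M-1)$ if $\sigma\in V_{s+1}$, and at least $(s+2)(n-1)/2$ otherwise. Counting these edges as before, we get
$$\tfrac12sM|Y|\le W+M(|Y|+|Y'|).$$
Hence
$$5M|Y|\le\frac{10}{s-2}(W+M|Y'|)\le W+\frac\epsilon8M|Y'|.$$
The right-hand side of (\ref{eq:middle}) is therefore at least
$$5M|A\setminus A_s|+\frac\epsilon8M|Y'|+M|Y|\ge\frac\epsilon8M|A\triangle A_s|,$$
as required.
\end{proof}

We note a consequence of the proposition and (\ref{eq:slopes}), which also follows from Theorem \ref{thm:aek}. For non-empty conjugation-invariant sets $Z\subset S_n$,
\begin{equation}\label{eq:sse}
\frac{|\partial Z|}{n|Z|}\to\infty\qquad\textrm{as}\qquad\frac{|Z|}{n!}\to0.
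\end{equation}

To deal with larger sets, we introduce the limiting problem. Give $\Omega=\N_0^{\N}$ the law of $X$, and let $e_i$ be the $i$th unit vector. For a Borel function $f:\Omega\to[0,1]$, define
$$I_i(f)=\E|f(X+e_i)-f(X)|,\qquad I(f)=\sum_{i\ge1}I_i(f).$$
We identify sets with their indicator functions. The law of $X+e_i$ is absolutely continuous with respect to that of $X$, so changing $f$ on a null set does not affect $I_i(f)$.

Let $P_j=\PP(X_1\ge j)$. Let $F_\infty:[0,1]\to\mathbb{R}$ satisfy $F_\infty(0)=0$ and $F_\infty(P_j)=\PP(X_1=j-1)$ for $j\ge0$, and be linear on each interval $[P_{j+1},P_j]$. Its slope on that interval is $j-1$, so it is continuous and concave, with maximum $1/e$. The next lemma is proved in Section \ref{sec:poisson}.

\begin{lemma}\label{lem:poisson}
If $B\subset\Omega$ is a Borel set of measure $p\in(0,1)$, then $I(B)\ge F_\infty(p)$. If equality holds then, up to a null set, $B=\{x_1=0\}$ or $B=\{x_1\ge r\}$ for some $r\ge1$.
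\end{lemma}

Suppose now that Theorem \ref{thm:main} is false. Then along some sequence $n\to\infty$ there are conjugation-invariant sets $A\subset S_n$ with
\begin{equation}\label{eq:counter}
|\partial A|<F_n(|A|)+\delta_n(n-s)\dist(A),\qquad 0<\delta_n\to0.
\end{equation}
By Proposition \ref{prop:small}, eventually $s<s_0$. Passing to a subsequence, we may therefore assume that $|A|/n!\to p>0$. If $p=1$, then (\ref{eq:sse}), applied to $A^c$, eventually gives
$$|\partial A|\ge2n|A^c|\ge F_n(|A|)+n\dist(A),$$
contrary to (\ref{eq:counter}). So $0<p<1$. For each fixed $j$ we have $|A_j|/n!\to P_j$ and $\phi_j/n\to j-1$. Hence (\ref{eq:counter}) implies
\begin{equation}\label{eq:limsup}
|\partial A|\le(F_\infty(p)+o(1))\,n\cdot n!.
\end{equation}

\begin{claim}\label{claim:limit}
Along a subsequence, $|A\triangle E|=o(n!)$, where $E=D_n$ or $E=A_r$ for a fixed $r\ge1$.
\end{claim}
\begin{proof}[Proof of claim.]
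For $x\in\N_0^K$, let $S(x)$ be the set of permutations with $(C_1,\ldots,C_K)=x$, and let $\pi(x)=\PP((X_1,\ldots,X_K)=x)$. By a diagonal argument, we may assume that
$$f_K(x)=\lim_{n\to\infty}\frac{|A\cap S(x)|}{|S(x)|}$$
exists for all $K$ and $x$. By Fact \ref{fact:cycles}, the functions $f_K$ form a martingale on $\Omega$ with mean $p$. Let $f$ be its almost sure limit.

The conditional expectation of $1_A$ given $C_1,\ldots,C_K$ is the best $L^2$-approximation to $1_A$ by a function of these variables. So Fact \ref{fact:char}, Lemma \ref{lem:eigen} and (\ref{eq:spectral}) give
$$\big\|1_A-\E[1_A\mid C_1,\ldots,C_K]\big\|_2^2\le\sum_{\alpha_1<n-K}\langle1_A,\chi_\alpha\rangle^2\le\frac{2|\partial A|}{Kn\cdot n!}.$$
Letting $n\to\infty$ and using (\ref{eq:limsup}), we get $\E[f_K(1-f_K)]\le2/K$. Thus $f=1_B$ almost surely, for a Borel set $B$ of measure $p$.

Fix $i\le K$ and $x\in\N_0^K$. Consider the edges from $S(x+e_i)$ to $S(x)$ that merge an $i$-cycle with a cycle of length greater than $K$. Each element of $S(x+e_i)$ lies in $i(x_i+1)(n-O(1))$ of them. Since $i(x_i+1)\pi(x+e_i)=\pi(x)$, their total number is $(1+o(1))n|S(x)|$. Moreover, $(\pi(x)f_K(x+e_i)+o(1))\,n\cdot n!$ of them have an end in $A\cap S(x+e_i)$.

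Each $\sigma\in S(x)$ lies in at most $n$ of these edges, because the transposition must have the form $(y\ \sigma^i(y))$. The average number is $(1-o(1))n$, so $(\pi(x)f_K(x)+o(1))\,n\cdot n!$ of the edges have an end in $A\cap S(x)$. It follows that at least
$$\big(\pi(x)|f_K(x+e_i)-f_K(x)|-o(1)\big)\,n\cdot n!$$
of them belong to $\partial A$.

Different pairs $(x,i)$ give disjoint sets of edges. Summing over arbitrary finite sets of pairs and using (\ref{eq:limsup}), we obtain $I(f_K)\le F_\infty(p)$. By Fatou's lemma, $I(B)\le F_\infty(p)$. Lemma \ref{lem:poisson} now shows that $f_1=\PP(B\mid X_1)$ is the indicator of $\{0\}$ or of $\{r,r+1,\ldots\}$, which proves the claim.
\end{proof}

Let $Z=A\triangle E$, and put $r=1$ if $E=D_n$. Then $\partial E=\partial A_r$, and $\partial A=\partial E\,\triangle\,\partial Z$. A vertex outside $A_r$ lies in at most $n$ edges of $\partial A_r$. A vertex of $A_r$ lies in such an edge only if it has at most $r+1$ fixed points, and then it lies in at most $(r+1)n$ of them. Hence, by (\ref{eq:sse}), for large $n$ we have
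$$|\partial A|\ge|\partial E|+|\partial Z|-2(r+1)n|Z|\ge|\partial E|+(r+1)n|Z|.$$
On the other hand, $F_n(|A|)\le|\partial E|+rn|Z|$. For $E=A_r$, this follows from the concavity of $F_n$ and $0\le\phi_r\le rn$. For $E=D_n$, it holds because $|\partial E|$ is the maximum of $F_n$. Therefore $|\partial A|\ge F_n(|A|)+n\dist(A)$. This contradicts (\ref{eq:counter}), and Theorem \ref{thm:main} follows.

\section{Proof of Lemma \ref{lem:der}}\label{sec:der}
In this section we work in $T_m$. Recall that each $\sigma\in D_m$ has $m-C_2(\sigma)$ neighbours outside $D_m$.

We start with (i). If $m\le3$, then $D_m$ is a single conjugacy class and both sides vanish. Let $m\ge4$, and consider the class function $f=1_B-a1_{D_m}$ on $S_m$. It has mean zero and is supported where $C_1=0$, so it is orthogonal to $\chi_{(m)}$ and $\chi_{(m-1,1)}$. By (\ref{eq:spectral}) and Lemma \ref{lem:eigen} with $d=2$,
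$$|\partial^\circ B|+\sum_{\sigma\in D_m}(m-C_2(\sigma))f(\sigma)^2\ge(2m-2)\sum_{\sigma\in D_m}f(\sigma)^2.$$
We have $\sum f^2=a(1-a)d_m$ and $\sum_B(C_2-\gamma_m)=\sum C_2f$. Also $f^2+f\ge-a(1-a)$ pointwise. Hence
\begin{align*}
|\partial^\circ B|+\sum_{\sigma\in B}(C_2(\sigma)-\gamma_m)&\ge(m-2)a(1-a)d_m+\sum_{\sigma\in D_m}C_2(\sigma)\big(f(\sigma)^2+f(\sigma)\big)\\
&\ge(m-2-\gamma_m)a(1-a)d_m.
\end{align*}
Since $m-3\ge m/4$, this proves (i).

For (ii), we may assume that $B\ne\emptyset$. Let $t_0\ge200$ be a large absolute constant. Suppose first that $t\ge t_0$ and $a\le3/t!$, without assuming that $t\le m$. Put $d=1.9t$ and $p=|B|/m!\le3/t!$, and let $C=\sum_{i\le d}C_i$.

Let $\alpha\vdash m$ with $\alpha_1\ge m-d$, and let $\sigma\in D_m$. We bound $\chi_\alpha(\sigma)$ using Fact \ref{fact:char}. There are at most $2^d$ partitions of size at most $d$, and at most $2^{C(\sigma)}$ invariant sets $S$ of size at most $d$. If $\sigma|_S$ has $k_i$ cycles of length $i$, then $\sum_ik_i\le d/2$, because $k_1=0$. Its centralizer therefore has order
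$$\prod_ii^{k_i}k_i!\le\prod_i(ik_i)^{k_i}\le d^{d/2}.$$
By column orthogonality of characters, $|\chi_\beta(\sigma|_S)|\le d^{d/4}$. Thus
$$|\chi_\alpha(\sigma)|\le2^dd^{d/4}2^{C(\sigma)}.$$
Fact \ref{fact:cycles} gives $\|2^C\|_{100}\le d^{O(1)}$. By H\"older's inequality,
$$|\langle1_B,\chi_\alpha\rangle|\le2^dd^{d/4+O(1)}p^{0.99}.$$
There are at most $2^d$ choices of $\alpha$, so
$$\frac1p\sum_{\alpha_1\ge m-d}\langle1_B,\chi_\alpha\rangle^2\le8^dd^{d/2+O(1)}p^{0.98}\le e^{O(t)}\,t^{0.95t-0.98t}\le0.01,$$
provided $t_0$ is large enough. The sum over all $\alpha$ equals $1$, so in particular $m>d$. By (\ref{eq:spectral}) and Lemma \ref{lem:eigen},
$$|\partial B|\ge0.99\,d\max\{m-d,m/2\}\,|B|.$$
Now
$$\max\{m-d,m/2\}\ge0.15(m-1.9t)+0.85\cdot m/2\ge0.575(m-t/2),$$
so $|\partial B|\ge1.08\,t(m-t/2)|B|$. Since $m>t\ge200$, we have $0.08\,t(m-t/2)\ge8m$. As $|\partial^\circ B|\ge|\partial B|-m|B|$, the required inequality follows.

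Finally, take $\epsilon=3/t_0!$. If $t<t_0$ and $a\le\epsilon$, then the argument above applies with $t_0$ in place of $t$, and it shows in particular that $m>t_0$. Since $t(m-t/2)$ is increasing on $[0,m]$, the inequality for $t_0$ implies the one for $t$. This proves Lemma \ref{lem:der}.

\section{Proof of Lemma \ref{lem:poisson}}\label{sec:poisson}
We first prove an isoperimetric inequality for the coordinates $i\ge2$. We then show that it is strong enough to force an extremal set to depend on the first coordinate alone.

For $v\ge0$, let $g(v)=v\ln(3+v)$. Then
\begin{equation}\label{eq:g}
g'(v)=\ln(3+v)+\frac v{3+v},\qquad0<g''(v)=\frac{6+v}{(3+v)^2}\le\min\Big\{\frac23,\frac1v\Big\}.
\end{equation}
Define a continuous function $\Psi$ on $[0,1]$ by $\Psi(0)=0$ and
$$\Psi(p)=2vp\qquad\textrm{when }p=e^{-g(v)}.$$
Thus $\Psi(p)=p\,\eta(\ln(1/p))$, where $\eta=2g^{-1}$ is increasing and concave. Since $\Psi''=(\eta''-\eta')/p$, the function $\Psi$ is concave. Also $0<\Psi(p)\le2p\ln(1/p)\le2(1-p)$ for $0<p<1$.

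\begin{definition}
Let $\Phi$ and $\Lambda$ be continuous concave functions on $[0,1]$ that vanish at $0$ and $1$. We say that $\Lambda$ {\em controls} $\Phi$ if, for all $0\le x<y\le1$ and $\theta\in[0,1]$,
\begin{equation}\label{eq:control}
\Phi(x+\theta(y-x))\le(1-\theta)\Phi(x)+\theta\Phi(y)+(y-x)\Lambda(\theta).
\end{equation}
\end{definition}

When we apply $I_i$ to a subset of $\N_0$ or a function on $\N_0$, we regard it as depending on the $i$th coordinate. The next two claims are one-dimensional calculations, which we carry out in the Appendix.

\begin{claim}\label{claim:onedim}
If $i\ge2$ and $U\subset\N_0$, then $I_i(U)\ge\Psi(\PP(X_i\in U))$.
\end{claim}

\begin{claim}\label{claim:chord}
The function $\Psi/1.01$ controls $F_\infty$.
\end{claim}

Control allows us to pass from sets to functions.

\begin{claim}\label{claim:functional}
Suppose that $\Lambda$ controls $\Phi$, and that $I_i(U)\ge\Phi(\PP(X_i\in U))$ for all $U\subset\N_0$. Then every $a:\N_0\to[0,1]$ satisfies
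$$\Phi(\E a(X_i))\le\E\Lambda(a(X_i))+I_i(a).$$
\end{claim}
\begin{proof}[Proof of claim.]
By uniform approximation, we may assume that $a$ takes finitely many values. Write $a=\sum_{k=0}^r\lambda_k1_{U_k}$, where $\emptyset=U_0\subset U_1\subset\cdots\subset U_r$ and $\lambda$ is a probability vector. Put $p_k=\PP(X_i\in U_k)$. As the sets are nested,
$$I_i(a)=\sum_k\lambda_kI_i(U_k)\ge\sum_k\lambda_k\Phi(p_k).$$
Now fix the sets $U_k$, and let $\lambda$ vary over the probability vectors with the given value of $\sum_k\lambda_kp_k$. The function $\E\Lambda(a(X_i))+\sum_k\lambda_k\Phi(p_k)$ is concave in $\lambda$, so it is minimized at a vertex of this polytope. A vertex has at most two non-zero coordinates, and there the required inequality is exactly (\ref{eq:control}).
\end{proof}

\begin{claim}\label{claim:tensor}
If a Borel set $B\subset\Omega$ does not depend on the first coordinate, then $I(B)\ge\Psi(\PP(B))$.
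\end{claim}
\begin{proof}[Proof of claim.]
We may assume that $\PP(B)=e^{-g(u)}$ with $u>0$. We first construct a minorant of $\Psi$ that touches it at this point. Since $ug'(u)=g(u)+u^2/(3+u)$ and $g(u)\ge u$, we have $g(u)<ug'(u)\le e^{g(u)}-1$. So there is $\kappa\in(0,1]$ with
$$\frac{e^{\kappa g(u)}-1}\kappa=ug'(u).$$
Put $b=u/(1-e^{-\kappa g(u)})$, and let $h(v)=-\kappa^{-1}\ln(1-v/b)$ for $0<v<b$. Then $h(u)=g(u)$ and $h'(u)=g'(u)$. The function $h(v)/v$ is convex, being a power series with positive coefficients, while $g(v)/v=\ln(3+v)$ is concave. The two are tangent at $u$, so $g\le h$ on $(0,b)$. It follows that $b(1-e^{-\kappa g(v)})\le v$ for all $v\ge0$. In other words,
$$\Phi(p):=2b(p-p^{1+\kappa})\le\Psi(p)\qquad(0\le p\le1),$$
with equality at $p=\PP(B)$.

The function $\Phi$ controls itself. Indeed, with $\Lambda=\Phi$, the right-hand side of (\ref{eq:control}) minus the left-hand side vanishes at $\theta=0$ and $\theta=1$. Its second derivative in $\theta$ is a positive multiple of
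$$(y-x)^2(x+\theta(y-x))^{\kappa-1}-(y-x)\theta^{\kappa-1}\le\big((y-x)^{1+\kappa}-(y-x)\big)\theta^{\kappa-1}\le0.$$

Let $f_i=\PP(B\mid X_1,\ldots,X_i)$, so that $f_1=\PP(B)$. For $i\ge2$, Claims \ref{claim:onedim} and \ref{claim:functional}, applied with the earlier coordinates fixed, give
$$\E\Phi(f_{i-1})\le\E\Phi(f_i)+I_i(f_i)\le\E\Phi(f_i)+I_i(B),$$
where the last step is Jensen's inequality. Since $f_i\to1_B$ almost surely, $\E\Phi(f_i)\to0$. Summing over $i$ gives $I(B)\ge\Phi(\PP(B))=\Psi(\PP(B))$.
\end{proof}

Next we prove the lemma for sets that depend only on the first coordinate. Let $U$ be a non-empty proper subset of $\N_0$, and let $p=\PP(X_1\in U)$. Let $t$ be least such that $1_U(t)\ne1_U(0)$. Then
$$I_1(U)\ge\PP(X_1=t-1)=F_\infty(P_t),$$
with equality only if $U$ or its complement is $\{t,t+1,\ldots\}$. If $t=1$, then $F_\infty(P_t)=1/e\ge F_\infty(p)$. If $t\ge2$ and $0\notin U$, then $p\le P_t$, so $F_\infty(p)\le F_\infty(P_t)$. If $t\ge2$ and $0\in U$, then
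$$F_\infty(p)\le1-p\le P_t<\PP(X_1=t-1).$$
Thus $I_1(U)\ge F_\infty(p)$ always, with equality only for $U=\{0\}$ or $U=\{t,t+1,\ldots\}$.

Finally, let $B$ be any Borel set of measure $p\in(0,1)$, and let $a(j)=\PP(B\mid X_1=j)$. Apply Claim \ref{claim:tensor} to each section of $B$ obtained by fixing the first coordinate, and then use Claims \ref{claim:chord} and \ref{claim:functional} with $i=1$. This gives
$$I(B)\ge I_1(a)+\E\Psi(a(X_1))\ge F_\infty(p)+\tfrac1{101}\E\Psi(a(X_1)).$$
So $I(B)\ge F_\infty(p)$. Equality forces $a$ to take only the values $0$ and $1$. In that case $B$ depends only on the first coordinate, up to a null set, and the previous paragraph applies. This proves Lemma \ref{lem:poisson}.

\section{Proof of Theorem \ref{thm:half}}
Put $\ell=\log_2(1/p)\ge1$ and $h=|\partial A|/(n|A|)$. We must show that $h\ge G(\ell)$, where
$$G(\ell)=\frac\ell{2\log_2(1+\ell)}=\frac{\ln2}2\int_0^1(1+\ell)^x\,dx.$$
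The integral shows that $G$ is increasing and concave.

If $n\le2\ell$, then the AM--GM inequality gives $n!\le(1+n/2)^{n-1}\le(1+\ell)^{n-1}$, and the result follows from Theorem \ref{thm:bc}. So assume that $n>2\ell$. Write $w_\alpha=\langle1_A,\chi_\alpha\rangle$, and let
$$\rho_d=\frac1p\sum_{\alpha_1\ge n-d}w_\alpha^2.$$
Note that $\rho_0=p$. By Lemma \ref{lem:eigen}, if $\alpha_1\le n-j$ then $\mu_\alpha\ge j(n-j+1)=\sum_{d=0}^{j-1}(n-2d)$. Using this in (\ref{eq:spectral}) with $j=\min\{n-\alpha_1,k+1\}$, we obtain
\begin{equation}\label{eq:layers}
h\ge\sum_{d=0}^k\Big(1-\frac{2d}n\Big)(1-\rho_d)\qquad(0\le k\le n/2).
\end{equation}

\medskip
Case (i): $1\le\ell\le4$.

Taking $k=0$ gives $h\ge1-2^{-\ell}$. This concave function is at least $\frac12+0.14(\ell-1)$ at both ends of $[1,4]$, and hence throughout. As $G(1)=\frac12$ and $G'(1)<0.14$, the concavity of $G$ gives $h\ge G(\ell)$.

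\medskip
Case (ii): $4\le\ell\le12$.

Since $n\ge4$, the first four moments of $C_1$ agree with those of $X_1$, so $\E(C_1-1)^4=4$. By H\"older's inequality, $w_{(n-1,1)}^2\le2p^{3/2}$. Taking $k=1$ gives
$$h\ge1-p+(1-1/\ell)(1-p-2\sqrt p).$$
The right-hand side increases with $\ell$. At $\ell=4$ it exceeds $1.26$, while $G(7)=7/6$. At $\ell=7$ it exceeds $1.69$, while $G(12)<1.63$. So $h\ge G(\ell)$ on both $[4,7]$ and $[7,12]$.

\medskip
Case (iii): $\ell\ge12$.

Put $R=\frac23(1+\ell)>8$, $r=\log_2R>3$ and $D=\ell/(2r)$, so that $p=R^{-2D}$.

\begin{claim}
For each integer $0\le d\le D$, we have $\rho_d\le R^{-2(D-d)}$.
\end{claim}
\begin{proof}[Proof of claim.]
We may assume that $d\ge1$. Let $f=\sum_{\alpha_1\ge n-d}w_\alpha\chi_\alpha$, and let $q$ be a positive even integer. By Young's rule, each $\chi_\alpha$ in this sum is a constituent of $C_1^d$, the permutation character on $d$-tuples. The mean of any product of characters is non-negative, and $|w_\alpha|\le\|f\|_2$ for each $\alpha$ in the sum. Expanding $f^q$, we deduce that
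$$\E f^q\le\|f\|_2^q\,\E C_1^N,\qquad N=qd.$$
By H\"older's inequality, $\|f\|_2^2=\langle1_A,f\rangle\le p^{1-1/q}\|f\|_q$. Hence
$$\rho_d\le p\,(\E C_1^N/p)^{2d/N}.$$

Let $N_*=3+\ell\ln2$, and note that $d\le\ell/6\le N_*/4$. We can therefore choose $q$ so that $y=N/N_*$ lies in $[3/4,5/4]$. For $x\ge0$ we have $x^N\le(N/(e\ln4))^N4^x$, and Fact \ref{fact:cycles} gives $\E4^{C_1}\le e^3$. So
$$(\E C_1^N/p)^{1/N}\le\frac{N_*}{\ln4}\,ye^{1/y-1}\le1.05\Big(\frac\ell2+\frac3{\ln4}\Big)\le R,$$
where the last step uses $\ell\ge12$. Thus $\rho_d\le pR^{2d}$, as claimed.
\end{proof}

Take $k=\lfloor D\rfloor$ and $\theta=D-k$. By concavity, $1-R^{-2\theta}\ge\theta(1-R^{-2})\ge\theta-1/64$. Summing a geometric series for the other terms, we get
$$\sum_{d=0}^k\big(1-R^{-2(D-d)}\big)\ge D-\frac1{63}-\frac1{64}\ge D-\frac1{30}.$$
Both $1-2d/n$ and $1-R^{-2(D-d)}$ decrease with $d$. So (\ref{eq:layers}) and Chebyshev's sum inequality give $h\ge(1-D/n)(D-1/30)$. Now $D/n<1/(4r)$. Also $\ell=\frac32\cdot2^r-1\ge r^2$, so $1/(30D)\le1/(15r)$. Therefore
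$$h\ge\frac\ell{2r}\Big(1-\frac1{3r}\Big)\ge\frac\ell{2(r+1/2)}\ge G(\ell),$$
since $\log_2(1+\ell)=r+\log_2\frac32$. This proves Theorem \ref{thm:half}.

\section{Conclusion}
Theorem \ref{thm:main} leaves only finitely many cases of Conjecture \ref{conj:aek} undecided, but we have not settled those cases. Because of the limiting argument, our proof does not supply a value of $n_0$. We expect that no lower bound on $n$ is needed.

\begin{conjecture}
For every $n$ and every conjugation-invariant $A\subset S_n$, we have $|\partial A|\ge F_n(|A|)$.
\end{conjecture}

It also remains to find the exact minimum at sizes strictly between $|A_{s+1}|$ and $|A_s|$. A natural first step would be to determine the infimum of $I(B)$ over sets $B\subset\Omega$ of measure $p$, for every $p$.

\section{Appendix}
Here we prove the two claims deferred from Section \ref{sec:poisson}.

\begin{proof}[Proof of Claim \ref{claim:onedim}]
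We may assume that $U$ is a non-empty proper subset of $\N_0$. Write $\pi_j=\PP(X_i=j)$ and $p=\PP(X_i\in U)=e^{-g(w)}$. Let $t$ be least such that $1_U(t)\ne1_U(0)$. Then $I_i(U)\ge\pi_{t-1}$, so it suffices to show that $\Psi(p)\le\pi_{t-1}$.

If $w\le1/2$ then $\Psi(p)\le2w\cdot3^{-w}\le3^{-1/2}$. If $w\ge1/2$ then $\Psi(p)\le2w\cdot3.5^{-w}\le2/(e\ln3.5)$. In both cases $\Psi(p)<0.6<e^{-1/2}\le\pi_0$, which settles the case $t=1$.

Suppose that $t\ge2$. Put $v_2=5/3$, and $v_t=t-1/2$ for $t\ge3$. Let $\lambda=i/2$ and $v=\lambda v_t$. Comparison with a geometric series gives
$$\PP(X_i\ge t)\le\frac{\pi_{t-1}}{it-t/(t+1)}\le\frac{\pi_{t-1}}{2v}.$$
If $0\in U$, then $\Psi(p)\le2(1-p)\le2\PP(X_i\ge t)\le\pi_{t-1}$. If $0\notin U$ and $w\le v$, then $\Psi(p)=2wp\le2v\PP(X_i\ge t)\le\pi_{t-1}$. There remains the case $w>v$. As $2we^{-g(w)}$ is decreasing for $w\ge1$, it is enough to check that
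\begin{equation}\label{eq:check}
\frac{e^{g(v)}}{2v}\ge e^{1/2}\,i^{t-1}(t-1)!,
\end{equation}
since the right-hand side is at least $1/\pi_{t-1}$.

First let $i=2$. For $t=2$, the left-hand side exceeds $3.9$ and the right-hand side is less than $3.3$. For $t=3$, the corresponding numbers are $14.1$ and $13.2$. For $t\ge3$, Bernoulli's inequality gives
$$e^{g(v+1)-g(v)}=(4+v)\Big(1+\frac1{3+v}\Big)^v\ge4+2v=2t+3.$$
So replacing $t$ by $t+1$ multiplies the left-hand side by at least $(2t+3)(2t-1)/(2t+1)\ge2t$, and multiplies the right-hand side by $2t$. This proves (\ref{eq:check}) for $i=2$.

For general $i$, note that $g(v_t)\ge t$. Hence $g(\lambda v_t)\ge\lambda g(v_t)\ge g(v_t)+t\ln\lambda$. Passing from $2$ to $i$ therefore multiplies the left-hand side of (\ref{eq:check}) by at least $\lambda^{t-1}$, and the right-hand side by exactly $\lambda^{t-1}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:chord}]
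Fix $0\le x<y\le1$, and let
$$\Delta(\theta)=\frac{F_\infty(x+\theta(y-x))-(1-\theta)F_\infty(x)-\theta F_\infty(y)}{y-x}.$$
We must show that $1.01\Delta\le\Psi$. Define $\xi(u)=j$ for $u\in(P_{j+1},P_j]$, so that $F_\infty'=\xi-1$ almost everywhere. Let $Z=\xi(V)-\xi(y)$, where $V$ is uniform on $(x,y)$, and put $\theta_z=\PP(Z\ge z)$. The function $\Delta$ vanishes at $0$ and $1$, and is linear between consecutive points $\theta_z$. Since $\Psi$ is concave, we need only consider $\theta=\theta_z>0$ with $z\ge1$. At such a point,
$$\Delta(\theta_z)=\theta_z\big(\E[Z\mid Z\ge z]-\E Z\big).$$

For $z\ge1$, the non-zero probabilities $\PP(Z=z)$ are proportional to $1/(\xi(y)+z)!$, except that the last of them, if there is one, may be smaller. So on this range the ratios $\PP(Z=z+1)/\PP(Z=z)$ are non-increasing, and at most $1/(z+1)$. Writing $\theta_1=1-w$, we deduce that $\theta_z\le(1-w)/z!$. The monotonicity of the ratios also implies that $r_z=\E[Z-z\mid Z\ge z]$ is non-increasing, so
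$$r_z\le r_1=\sum_{k\ge2}\theta_k/\theta_1\le e-2.$$
As $\E Z=(1-w)(1+r_1)$, it follows that
$$\frac{\Delta(\theta_z)}{\theta_z}=z+r_z-(1-w)(1+r_1)\le z-1+(e-1)w.$$
By definition, $\Psi(\theta)\ge2v\theta$ whenever $g(v)\le\ln(1/\theta)$. Since $0.505(e-1)<0.87$, it is now enough to prove that
$$J_z(w):=g\big(0.505(z-1)+0.87w\big)+\ln(1-w)\le\ln z!\qquad(z\ge1,\ 0\le w<1).$$

By (\ref{eq:g}), we have $J_z''\le\frac23(0.87)^2-1<-0.48$. As $J_1(0)=0$ and $J_1'(0)=0.87\ln3-1<0$, the case $z=1$ follows. Next, $J_2(0)<0.634$ and $J_2'(0)<0.22$, so
$$J_2(w)\le0.634+0.22w-0.24w^2<0.685<\ln2.$$
Finally, for $z\ge2$ we have
$$J_{z+1}(w)-J_z(w)\le0.505\,g'(0.505z+0.87)\le\ln(z+1).$$
The second inequality holds at $z=2$, because $g'(1.88)<2$. It persists for larger $z$, because by (\ref{eq:g}) the middle expression has derivative at most $0.505^2/(0.505z+0.87)<1/(z+1)$. Induction on $z$ completes the proof.
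\end{proof}

\end{document}
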